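\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cl}[1]{\overline{k(#1)}}
\newcommand{\ct}[1]{\langle \dd #1 \rangle}

\title{\textbf{Galois Groups of Minimal Problems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
A minimal problem asks for the points of an identifiable $n$-dimensional model that fit $n$ generic measurements. We determine its Galois group when $n\geq 4$ and the measurements are hypersurfaces from an arbitrary algebraic family with at least three moduli. The group is a wreath product of a full symmetric group. It is itself symmetric exactly when two generic hypersurfaces meet in an irreducible variety. This extends Bertini's irreducibility theorem and Harris' uniform position theorem to non-linear families. In computer vision, it shows that relative pose from point pairs has the full symmetric group for rational camera models. In particular, the degree of a two-view distortion variety is the exact algebraic cost of its minimal problem.
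\end{abstract}

\section{Introduction}

This article determines the Galois groups of a large class of polynomial systems, known in computer vision as \emph{minimal problems}. A model is an irreducible variety $X$ of dimension $n$. Each measurement $y$ confines the unknown point to a hypersurface $X_y\subset X$, and $n$ generic measurements leave a finite number $\delta$ of solutions. For two cameras with image distortion, Kileel, Kukelova, Pajdla and Sturmfels \cite{KKPS} computed $\delta$ as the degree of a distortion variety. One cares about $\delta$ because it is expected to measure the difficulty of the problem. That expectation fails whenever the problem breaks into smaller ones, and it is the Galois group that decides whether this happens.

If $X_y$ ranges over all hyperplane sections of $X$, then two classical theorems give the answer. Fewer than $n$ generic hyperplanes cut $X$ in an irreducible variety, by Bertini's theorem, and $n$ of them cut $X$ in points whose Galois group is $S_\delta$, by the uniform position theorem of Harris \cite[\S III.1]{ACGH}. Actual measurements rarely fill a linear system. A pair of image points has four coordinates, no matter how large the camera model is. On such a non-linear subfamily both statements can fail. We show that, outside of low dimensions, they fail only for reasons that are visible in a single measurement, and we find the Galois group in all these cases.

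The question is well illustrated by the case study in \cite[Section 5]{KKPS}.

\begin{example}\label{ex:23}\rm
Consider two cameras, one with unknown focal length and one with unknown radial distortion. The model is a distortion variety $X\subset\PP^{11}$ of dimension $7$ and degree $23$. Seven point pairs give seven hyperplanes, all taken from one fourfold in the dual projective space. The solver in \cite{KKPS} finds the solutions from the eigenvectors of a $23\times 23$-matrix.

Our results reduce the Galois group to a question about two point pairs. The two constraints are linear in the translation between the cameras, so they define an irreducible subvariety of $X$. This forces the group to be $S_{23}$. Hence no solver can get by with radicals and polynomials of degree at most $22$. That remains true if the solver is handed every algebraic function of every six of the seven point pairs. \hfill$\diamondsuit$
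\end{example}

Galois groups in vision have been studied one problem at a time. Nist\'er, Hartley and Stew\'enius \cite{NHS} proved the optimality of the five-point algorithm by a symbolic computation. Duff, Korotynskiy, Pajdla and Regan \cite{DKPR} used numerical monodromy to find out which minimal problems decompose, and Duff and Lee \cite{DL} certify such computations. General theorems are available for sparse polynomial systems, where the hypersurfaces do fill linear systems; see Esterov \cite{Est} and Esterov--Lang \cite{EL}. For linear measurements drawn from an irreducible variety, Gesmundo, Grosdos and Uschmajew \cite{GGU} proved that $n$ of them give finitely many solutions and $n+1$ give one.

The plan is as follows. Section~\ref{sec2} sets up the problem and states our main results. Theorem~\ref{thm:main} gives the Galois group, Theorem~\ref{thm:bertini} is a Bertini theorem for non-linear families, and Corollary~\ref{cor:sym} characterizes the problems that do not decompose. The proofs occupy Sections~\ref{sec3}--\ref{sec5}. Following Harris \cite{Har}, we study pairs of solutions and then look for a transposition. His method usually rests on linear conditions on the data and on a well-chosen special instance. Neither is available for an arbitrary family. We replace them by a reciprocity between models and data (Lemma~\ref{lem:quad}) and by an argument with differentials on the branch divisor (Lemma~\ref{lem:unique}). Section~\ref{sec6} returns to vision. Theorem~\ref{thm:vision} extends Example~\ref{ex:23} to radial distortion of every order, to rolling shutters and to non-central cameras.

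\section{Minimal Problems and their Symmetries}\label{sec2}

We first define the problems to be studied. We then describe the symmetries that a single measurement can hide. The last subsection states the main theorems.

\subsection{Families of hypersurfaces}

All varieties given at the outset are defined over a countable algebraically closed field $k\subset\CC$. For tuples $a,b$ of complex numbers, $\dim(a|b)$ is the transcendence degree of $k(a,b)$ over $k(b)$. The \emph{locus} of $a$ over $b$ is the smallest variety defined over $\cl{b}$ that contains $a$. We say that $a$ is \emph{generic} in it over $b$. We omit $b$ when it is empty. Tuples with the same locus are conjugate under ${\rm Aut}(\CC/k)$. We write $\ct{a}$ for the cotangent space at $a$ of the locus of $a$, and we view it as a subspace of $\ct{(a,b)}$. It has dimension $\dim(a)$. If $a_1,\ldots,a_j$ are algebraically independent over $b$, then the spaces $\ct{a_i}$ are linearly independent modulo $\ct{b}$.

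A \emph{minimal problem} consists of irreducible quasi-projective varieties $X$ and $Y$, of dimensions $n$ and $m$, and an irreducible hypersurface $V\subset X\times Y$ that dominates both. Its fibers are denoted $X_y\subset X$ and $Y_x\subset Y$. Thus $Y_x$ is the set of data that fit $x$. We require that
\begin{equation}\label{eq:ident}
\text{$Y_x$ is irreducible, and $Y_x\neq Y_{x'}$ for $x\neq x'$,}
\end{equation}
on a dense open subset of $X$. The second condition says that the model is identifiable. It can always be achieved by replacing $X$ with its image under $x\mapsto Y_x$ in the Chow variety. We shrink $Y$ and then $X$ so that both are smooth, $V\to X$ is flat, and (\ref{eq:ident}) holds everywhere. The fiber power $V^j=\{(x,y_1,\ldots,y_j): y_i\in Y_x\}$ is then irreducible of dimension $n+j(m-1)$.

Let $f$ be a local equation of $V$ at a generic point $(x,y)$. The covectors $\xi=f_x$ and $\eta=f_y$ are non-zero, and $\xi\,\dd x=-\eta\,\dd y$ on $V$. The \emph{Gauss map} of $Y_x$ sends $y$ to $[\xi]\in\PP(T_x^*X)$. Let $\Gamma_x$ be the closure of its image. The Gauss map of $X_y$ sends $x$ to $[\eta]$. We use three invariants:
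\begin{itemize}
\item $r$ is the number of irreducible components of $X_y$ for generic $y$;
\item $s$ is the number of \emph{moduli}, i.e.\ the dimension of the family formed by these components;
\item $\rho$ is the \emph{rank} of the bilinear form $f_{xy}$ on $\ker\xi\times\ker\eta$. Equivalently, $\rho=\dim\Gamma_x$.
\end{itemize}
The following lemma is standard; compare \cite{GGU}.

\begin{lemma}\label{lem:finite}
Let $j\leq n$ and let $(x,y_1,\ldots,y_j)$ be generic in $V^j$. Then $(y_1,\ldots,y_j)$ is generic in $Y^j$, and the covectors $\xi_1,\ldots,\xi_j$ are linearly independent. The components of $X_{y_1}\cap\cdots\cap X_{y_j}$ have dimension $n-j$ and are conjugate over $k(y_1,\ldots,y_j)$, and $x$ is generic in one of them.
\end{lemma}

\begin{proof}
Suppose that the locus of $x$ over $y_1,\ldots,y_{j-1}$ has positive dimension. It contains a point $x'\neq x$ that is algebraic over $k(y_1,\ldots,y_{j-1})$. By (\ref{eq:ident}) we have $y_j\notin Y_{x'}$, so $X_{y_j}$ does not contain that locus. Induction gives $\dim(x|y_1,\ldots,y_j)\leq n-j$. Since $\dim V^j=jm+n-j$, equality holds and the $y_i$ are independent and generic. Every component of the intersection has dimension at least $n-j$, so its generic point yields a generic point of $V^j$. The $\xi_i$ are independent because $V^j\to Y^j$ is a submersion at a generic point.
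\end{proof}

In particular, $\Gamma_x$ spans $\PP(T_x^*X)$, and $1\leq\rho\leq n-1$ when $n\geq2$. From now on we fix a generic point $(y_1,\ldots,y_n)$ of $Y^n$. The $\delta$ points of $X_{y_1}\cap\cdots\cap X_{y_n}$ are the \emph{solutions}. The \emph{Galois group} $G$ is the transitive group of permutations of the solutions induced by automorphisms of $\CC$ over $k(y_1,\ldots,y_n)$. It equals the monodromy group of $V^n\to Y^n$, by \cite{Har}. The problem is \emph{decomposable} if this map factors into two rational maps of degree greater than one. This happens if and only if $G$ is imprimitive.

\subsection{Hidden symmetries}

Let $(x,y)$ be generic in $V$, and let $\Pi_X$ and $\Pi$ be the absolute Galois groups of $k(x)$ and $k(y)$. The automorphisms of $\CC$ over $k(x,y)$ induce a closed subgroup of $\Pi_X\times\Pi$. It maps onto $\Pi_X$ because $Y_x$ is irreducible. Its image $Q\subset\Pi$ is the stabilizer of the component of $X_y$ through $x$, so $Q$ has index $r$. By Goursat's Lemma, our subgroup is the fiber product $\Pi_X\times_K Q$ over a common quotient $K$. We call $K$ the group of \emph{hidden symmetries}.

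Geometrically, $K$ is the group of the largest Galois cover of $X$ that splits completely over a generic $X_y$. Covers of this kind were studied for families of curves by Koll\'ar \cite{Kol}. If $r=1$ then $K$ acts on covers $X'\to X$ and $Y'\to Y$, and $V$ is the quotient of a hypersurface in $X'\times Y'$ that is invariant under the diagonal action. We set
$$F_j\,=\,\cl{y_1}\cdots\cl{y_j},\qquad F=F_n,\qquad F'\,=\,\prod_{i=1}^n\cl{y_1,\ldots,\widehat{y_i},\ldots,y_n}.$$
These products are composita. The field $F$ contains what can be computed from the measurements one at a time, and $F'$ contains what can be computed from $n-1$ at a time.

\begin{lemma}\label{lem:goursat}
For $j\leq n$, the group $\Pi^j={\rm Gal}(F_j/k(y_1,\ldots,y_j))$ acts transitively on the $F_j$-conjugacy classes of components of $X_{y_1}\cap\cdots\cap X_{y_j}$, with stabilizer $Q\times_K\cdots\times_KQ$. The number of classes is $r^j|K|^{j-1}$. In particular, $K$ is finite when $n\geq2$.
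\end{lemma}

\begin{proof}
Transitivity follows from Lemma~\ref{lem:finite}. Let $x$ be generic in a component. The stabilizer of its class is the image in $\Pi^j$ of the automorphisms over $k(x,y_1,\ldots,y_j)$. The fields $\cl{x,y_i}$ are isomorphic and linearly disjoint over $\cl{x}$. Hence automorphisms of these fields extend to a common automorphism of $\CC$ if and only if they agree on $\cl{x}$. The image therefore consists of all tuples in $Q^j$ whose entries have the same class in $K$.
\end{proof}

We call the $F$-conjugacy classes of solutions \emph{blocks}. There are $r^n|K|^{n-1}$ blocks, each of size $e=\delta/(r^n|K|^{n-1})$. Let $\overline G$ be the permutation group induced by $\Pi^n$ on the cosets of $Q\times_K\cdots\times_KQ$. By Lemma~\ref{lem:goursat}, the group $G$ acts on the blocks through $\overline G$. So $G$ lies in the wreath product $S_e\wr\overline G$, the group of all permutations of the solutions that permute the blocks by an element of $\overline G$.

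\subsection{The Galois group}

Our main result says that there is no further constraint. Its hypothesis is
\begin{equation}\label{eq:hyp}
n\geq3,\quad s\geq3\quad\text{and}\quad n+s\geq7,\qquad\quad\text{or else}\qquad\quad\rho\geq2. \tag{$*$}
\end{equation}

\begin{theorem}\label{thm:main}
The Galois group of a minimal problem that satisfies (\ref{eq:hyp}) equals $S_e\wr\overline G$. The Galois group over $F$, and even over $F'$, is the product of the symmetric groups on all blocks.
\end{theorem}

\begin{theorem}\label{thm:bertini}
If (\ref{eq:hyp}) holds and $1\leq j<n$, then $X_{y_1}\cap\cdots\cap X_{y_j}$ has exactly $r^j|K|^{j-1}$ irreducible components.
\end{theorem}

The two theorems are proved at the end of Section~\ref{sec4}. They have the following consequences. The second concerns the model of computation in \cite{NHS}; see also the Galois width of Duff \cite{Duff}.

\begin{corollary}\label{cor:sym}
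Under (\ref{eq:hyp}), the following are equivalent: {\rm (1)} $G=S_\delta$; {\rm (2)} the problem is indecomposable; {\rm (3)} $X_{y_1}\cap X_{y_2}$ is irreducible; {\rm (4)} $r=|K|=1$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:bertini} gives (3)$\Leftrightarrow$(4), and Theorem~\ref{thm:main} gives (4)$\Rightarrow$(1)$\Rightarrow$(2). The components of $X_{y_1}\cap X_{y_2}$ define a $G$-invariant partition of the solutions into $r^2|K|$ parts. If (4) fails then $1<r^2|K|<r^n|K|^{n-1}\leq\delta$, so $G$ is imprimitive.
\end{proof}

\begin{corollary}\label{cor:width}
Suppose that (\ref{eq:hyp}) holds and $e\geq5$. No solution can be obtained from $F'$ by successively adjoining radicals and roots of polynomials of degree less than $e$.
\end{corollary}

\begin{proof}
Each composition factor of the Galois group of the normal closure of such a tower is cyclic or a subquotient of $S_{e-1}$. The simple group $A_e$ is neither.
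\end{proof}

\begin{example}\rm
Let $X=Y$ be a principally polarized abelian variety of dimension $n\geq3$ with smooth theta divisor $\Theta$, and $X_y=\Theta+y$. Here $\rho=n-1$. Two generic translates meet in a smooth connected variety, so $G=S_{n!}$.

For a problem with hidden symmetry, let $X=Y=\PP^n$ with $n\geq4$, and define $V$ by $(x\cdot y)^2=c\,(x\cdot x)(y\cdot y)$, where $c\neq0,1$. We seek the lines that make a given angle with $n$ given lines. If $y_1,y_2$ are unit vectors then $X_{y_1}\cap X_{y_2}$ has the two components $x\cdot y_1=\pm\,x\cdot y_2$. Hence $K=\ZZ/2$, acting on the unit sphere. We have $\delta=2^n$ and $G=S_2\wr(\ZZ/2)^{n-1}$. \hfill$\diamondsuit$
\end{example}

Theorem~\ref{thm:main} fails for $n=s=2$ and for $n=s=3$, as the next example shows.

\begin{example}\rm
Let $X=Y=\CC^2$ and let $X_y$ be the translates of a general quartic that is symmetric about the origin. A generic translate crosses any given curve transversally, and $\CC^2$ is simply connected, so $r=|K|=1$. However, $G\neq S_{12}$, because the $12$ solutions are paired by $x\mapsto y_1+y_2-x$.

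The problem of Apollonius has $n=s=3$ and $\rho=1$. It asks for the circles tangent to three circles, with centers $c_i$ and radii $a_i$. The eight solutions form four blocks, indexed by signs $\epsilon\in\{\pm1\}^3$ up to a common sign. Each block is given by a quadratic equation over $F$. Up to squares, its discriminant is the Gram determinant of the three oriented circles in Lie's circle geometry, which is $\prod_{i<j}\bigl(\|c_i-c_j\|^2-(\epsilon_ia_i-\epsilon_ja_j)^2\bigr)$. The product of the four discriminants is a square. Hence the Galois group over $F$ contains no transposition. \hfill$\diamondsuit$
\end{example}

For $n\geq4$ the only case left open is $s=2$, which amounts to passing a curve through $n$ points on a surface. We do not treat measurements that impose more than one condition.

\section{Pairs of Solutions}\label{sec3}

In this section we determine the action of $G$ on pairs of solutions in a block. We assume (\ref{eq:hyp}) throughout, so $n\geq3$. If $x\neq x'$ then $\dim(Y_x\cap Y_{x'})\leq m-2$, by (\ref{eq:ident}). Hence any points $b_1,\ldots,b_j\in Y_x\cap Y_{x'}$ satisfy
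\begin{equation}\label{eq:count}
\dim(x,x',b_1,\ldots,b_j)\,\,\leq\,\,\dim(x,x')+j(m-2)\,\,\leq\,\,2n+j(m-2).
\end{equation}
Equality throughout means that $x$ and $x'$ are independent and generic, and that, over $(x,x')$, the $b_i$ are independent generic points of $(m-2)$-dimensional components of $Y_x\cap Y_{x'}$.

Call $(x,x',y)$ a \emph{standard triple} if $y$ is generic and $x,x'$ are independent generic points of one component of $X_y$. All standard triples are conjugate over $k$. They give equality in (\ref{eq:count}). We write $W(x,x',y)$ for the component of $Y_x\cap Y_{x'}$ through $y$.

The variety of \emph{quadrangles} is
$$\cQ\,=\,\{\,(x,x',y,y')\,:\,(x,y),\,(x',y),\,(x,y'),\,(x',y')\in V\,\}.$$
There are two natural ways to construct a quadrangle. Starting from the data, we take $(y,y')$ generic and choose independent generic points $x,x'$ on one component of $X_y\cap X_{y'}$. Starting from the model, we take a standard triple $(x,x',y)$ and choose $y'$ generic in $W(x,x',y)$ over that triple. Let $\cQ_1$ and $\cQ_2$ be the loci of these two quadrangles. Both are irreducible of dimension $2n+2m-4$.

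\begin{lemma}\label{lem:quad}
We have $\cQ_1=\cQ_2$.
\end{lemma}

\begin{proof}
Let $(x,y)$ be generic in $V$. Both varieties contain the point $(x,x,y,y)$. For $\cQ_1$ we specialize first $x'$ to $x$ and then $y'$ to $y$, using that $V^2$ is irreducible. For $\cQ_2$ we specialize in the other order.

Near this point, the equations $f(x,y)=f(x',y)=f(x,y')=0$ define a manifold of dimension $2n+2m-3$. The difference map $(x'-x,\,y'-y)$ sends its tangent space onto $\ker\xi\oplus\ker\eta$. On this manifold, the fourth equation of $\cQ$ is the vanishing of
$$f(x',y')-f(x',y)-f(x,y')+f(x,y)\,\,=\,\,f_{xy}(x'-x,\,y'-y)\,+\,\text{higher order terms}.$$
The leading term is a quadratic form of rank $2\rho$. If $\rho\geq2$ then it is irreducible. The germ of $\cQ$ is then irreducible of dimension $2n+2m-4$, and so $\cQ_1=\cQ_2$. The case $\rho=1$ is proved in Subsection~\ref{sec52}.
\end{proof}

We also need a fact about fields that is familiar in model theory; see \cite{CH}.

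\begin{lemma}\label{lem:fields}
If the tuples $a,b,c$ are independent then $\,\cl{a,b}\,\cap\,\bigl(\cl{a,c}\cdot\cl{b,c}\bigr)=\cl{a}\cdot\cl{b}$.
\end{lemma}

\begin{proof}
Write an element of the left side as $\gamma=\sum\alpha_i\beta_i/\sum\alpha_i'\beta_i'$. Here each $\alpha_i,\alpha_i'$ is a root of a polynomial over $k[a,c]$, and each $\beta_i,\beta_i'$ is a root of a polynomial over $k[b,c]$. Regard these equations, together with the non-vanishing of the denominator and of all leading coefficients, as a system over $\cl{a,b}$ with parameter $c$. It is solvable at a generic point of the locus of $c$, hence on a dense open subset, hence at a point with coordinates in $k$. There the $\alpha$'s lie in $\cl{a}$ and the $\beta$'s lie in $\cl{b}$.
\end{proof}

Each solution lies on exactly one component of $X_{y_i}\cap X_{y_j}$. We write $x\sim_{ij}x'$ if the solutions $x$ and $x'$ lie on the same component. They are \emph{linked} if this holds for all $i\neq j$.

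\begin{proposition}\label{prop:linked}
Solutions in the same block are linked. If $x\neq x'$ are linked, then $(x,x',y_1)$ is a standard triple and $W(x,x',y_1)$ contains $y_1,\ldots,y_n$. The group $G$ has at most one orbit on ordered pairs of distinct linked solutions.
\end{proposition}

\begin{proof}
Let $x\neq x'$ be any two solutions. Since $\dim(y_1,\ldots,y_n)=nm=2n+n(m-2)$, equality holds in (\ref{eq:count}). Let $W_i$ be the component of $Y_x\cap Y_{x'}$ through $y_i$. Each quadrangle $(x,x',y_i,y_j)$ has dimension $2n+2m-4$. Hence it is generic in $\cQ_1$ if and only if $x\sim_{ij}x'$. It is generic in $\cQ_2$ if and only if $(x,x',y_i)$ is standard and $W_i=W_j$. Lemma~\ref{lem:quad} gives
\begin{equation}\label{eq:recip}
x\sim_{ij}x'\quad\Longleftrightarrow\quad(x,x',y_i)\text{ is standard and }W_i=W_j.
\end{equation}
If $x,x'$ are linked, it follows that $(x,x',y_1)$ is standard and that $y_2,\ldots,y_n$ are independent generic points of $W(x,x',y_1)$. This description determines $(x,x',y_1,\ldots,y_n)$ up to conjugacy over $k$, which proves the last two assertions.

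Fix a solution $x$. Let $L_{ij}\subset\cl{y_i,y_j}$ be the field of definition over $k(y_i,y_j)$ of the component of $X_{y_i}\cap X_{y_j}$ through $x$. By (\ref{eq:recip}), the relations $x\sim_{12}x'$ and $x\sim_{23}x'$ imply $x\sim_{13}x'$. Hence every automorphism that fixes $y_1,\ldots,y_n$ and the elements of $L_{12}$ and $L_{23}$ also fixes those of $L_{13}$. This means $L_{13}\subset k(y_1,\ldots,y_n)L_{12}L_{23}$. Lemma~\ref{lem:fields}, with $a=y_1$, $b=y_3$ and $c=(y_2,y_4,\ldots,y_n)$, shows that $L_{13}\subset F$. Likewise all $L_{ij}$ lie in $F$. Thus $x$ is linked to each of its conjugates over $F$.
\end{proof}

\section{Transpositions}\label{sec4}

Let $G'\subset G$ be the Galois group over $F'$. It is a normal subgroup. In this section we find a transposition in $G'$, as the local monodromy around a divisor in $Y^n$. It is not hard to make two solutions collide. The difficulty is to show that no others ramify along the same divisor, either in $X$ or at its boundary.

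Let $Z\to Y^n$ be the normalization of $Y^n$ in the function field of $V^n$. Let $b=(b_1,\ldots,b_n)$ be a generic point of a prime divisor $\Delta\subset Y^n$. The local monodromy around $\Delta$ has one cycle for each point of $Z$ above $b$, and its length is the ramification index. Each such point is generic in a divisor of $Z$. So $Z$ is smooth there, and every rational map over $k$ from $Z$ to a projective variety is defined there.

We choose a projective model $\overline X\supset X$ on which the map $x\mapsto Y_x$ to the Chow variety of a projective closure of $Y$ is a morphism. The closure of $V$ in $\overline X\times Y$ then has fibers $Y_{x'}$ of dimension at most $m-1$ for all $x'\in\overline X$.

\begin{lemma}\label{lem:unique}
Let $(x,b)\in V^n$, where $\dim(b)=nm-1$, and $x$ is generic in $X$ and algebraic over $k(b)$. Suppose there are non-zero forms $\theta_i\in\ct{x}\cap\ct{b_i}$ that span a space of dimension $n-1$ and satisfy $\theta_1+\cdots+\theta_n=0$. Then the local monodromy around the locus $\Delta$ of $b$ lies in $G'$, and every ramified point of $Z$ above $b$ maps to the point $x\in\overline X$.
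\end{lemma}

\begin{proof}
The spaces $\ct{b_i}$ have dimension at most $m$, and their sum has dimension $nm-1$. So each has dimension $m$, and $\sum\theta_i=0$ is the only relation among them, up to scaling. It involves all of them, so any $n-1$ of the $b_i$ are independent and generic. Covers pulled back from $Y^{n-1}$ are therefore unramified along $\Delta$. This proves the first claim.

Suppose that a ramified point above $b$ maps to $x'\neq x$. Then $x'$ is algebraic over $k(b)$, and $b_i\in Y_{x'}$ for all $i$. We have $Y_x\not\subset Y_{x'}$. For generic $x'$ this is (\ref{eq:ident}). For other $x'$, the inclusion would make $Y_x$ a component of $Y_{x'}$, so the generic point $x$ would be algebraic over $k(x')$, which is impossible. Hence (\ref{eq:count}) applies, and it gives $\dim(x,x')\geq2n-1$. Therefore
\begin{equation}\label{eq:small}
\dim\bigl(\ct{x}\cap\ct{x'}\bigr)\,\leq\,1.
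\end{equation}
We claim that all $\theta_i$ lie in $\ct{x'}$. Since $n-1\geq2$, this will contradict (\ref{eq:small}).

First suppose that some pair $(x',b_i)$ is not generic in $V$. Then
$$\dim(x',b_i)+\sum_{j\neq i}\dim(b_j|x')\,\leq\,(n+m-2)+(n-1)(m-1)\,=\,nm-1\,=\,\dim(x',b).$$
So $b_1,\ldots,b_n$ are independent over $x'$, and the relation $\sum\theta_i=0$ forces each $\theta_i$ into $\ct{x'}$.

Next suppose that all pairs $(x',b_i)$ are generic in $V$, with covectors $\xi_i',\eta_i'$. Then $(x',b)$ is a smooth point of $V^n$ and is generic in a divisor, so $Z$ agrees with $V^n$ there. Ramification gives a non-trivial relation $\sum a_i\xi_i'=0$. The forms $a_i\xi_i'\,\dd x'=-a_i\eta_i'\,\dd b_i$ lie in $\ct{x'}\cap\ct{b_i}$ and sum to zero. By uniqueness of the relation, they are the $\theta_i$, up to a common factor.
\end{proof}

\begin{proposition}\label{prop:transp}
If there are two distinct linked solutions, then $G'$ contains a transposition.
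\end{proposition}

\begin{proof}
Suppose $\rho\geq2$; the case $\rho=1$ is proved in Subsection~\ref{sec53}. Let $(x,b_1,\ldots,b_{n-1})$ be generic in $V^{n-1}$. The covectors $\xi_1,\ldots,\xi_{n-1}$ span a hyperplane $v^\perp$, where $v\in\PP(T_xX)$. A general hyperplane section of $\Gamma_x$ spans its hyperplane, so $v$ is generic over $x$. Since $\dim\Gamma_x\geq2$, Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou} says that the preimage $W\subset Y_x$ of $v^\perp$ under the Gauss map is an irreducible reduced divisor. Choose $b_n$ generic in $W$ over $x,b_1,\ldots,b_{n-1}$.

We have $\dim(x,b)=nm-1$, and hence $\dim(b|x,v)=n(m-2)$. So $b_1,\ldots,b_n$ are independent generic points of $W$, and the construction is symmetric in them. Thus any $n-1$ of the $\xi_i$ are linearly independent, and there is a relation $\sum a_i\xi_i=0$ with all $a_i\neq0$.

Suppose first that $x$ is algebraic over $k(b)$. Lemma~\ref{lem:unique} applies with $\theta_i=a_i\xi_i\,\dd x$. The variety $V^n$ is smooth at $(x,b)$, so only one point of $Z$ maps to $(x,b)$. The Jacobian of $V^n\to Y^n$ is $\det(\xi_1,\ldots,\xi_n)$. As a function of the last data point, it vanishes to first order along $W$. So the ramification index is $2$, and the local monodromy is a transposition in $G'$.

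Suppose now that $x$ is not algebraic over $k(b)$. Its locus over $b$ is then a component $C$ of the curve $X_{b_1}\cap\cdots\cap X_{b_{n-1}}$, and $C\subset X_{b_n}$. Since $b_n$ is generic in $W$, we get $C\times W\subset V$. Choose $x'$ generic in $C$ over $(x,b)$. Then $\dim(x,x',b_1,\ldots,b_{n-1})=(n-1)m+2$, so equality holds in (\ref{eq:count}). Hence $(x,x',b_1)$ is a standard triple, and $W(x,x',b_1)$ is the closure of $W$. All standard triples are conjugate. So for each of them, $W(x,x',y)$ is contained in $Y_{x''}$ for infinitely many $x''\in X$. By Proposition~\ref{prop:linked}, two distinct linked solutions would now give infinitely many solutions. Thus this case does not occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If no two distinct solutions are linked, then $e=1$ by Proposition~\ref{prop:linked}, and $G=\overline G$. Otherwise $G'$ contains a transposition. It exchanges two solutions in one block, and these are linked. Since $G'$ is normal in $G$, Proposition~\ref{prop:linked} shows that $G'$ contains the transposition of any two linked solutions. Hence the blocks are the classes of linked solutions, and $G'$ is the product of their symmetric groups. The same follows for the group over $F$. As $G$ induces $\overline G$ on the blocks, we conclude that $G=S_e\wr\overline G$.
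\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bertini}]
By Lemma~\ref{lem:goursat}, we must show that every automorphism $\sigma$ of $\cl{y_1,\ldots,y_j}$ over $F_j$ fixes each component. By linear disjointness, $\sigma$ extends to an automorphism of $\CC$ over $F$. The components are conjugate, so each contains a solution $x$. By Theorem~\ref{thm:main}, the solutions $x$ and $\sigma(x)$ are conjugate over $F'$. Since $F'$ contains $\cl{y_1,\ldots,y_j}$, they lie on the same component.
\end{proof}

\section{Problems of Rank One}\label{sec5}

This section completes the proofs of Lemma~\ref{lem:quad} and Proposition~\ref{prop:transp}. We assume that $\rho=1$, $n,s\geq3$ and $n+s\geq7$. We show that such a problem is locally one of tangency between two families of plane curves. The model case is that of the $3264$ conics tangent to five conics, treated by Harris \cite{Har}.

\subsection{Reduction to a contact threefold}

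Near a generic point of $V$, the form $\theta=\xi\,\dd x$ has kernel $\ker\xi\oplus\ker\eta$. On this kernel $\dd\theta$ is given by $f_{xy}$, so it has rank $2$. By Pfaff's theorem \cite[\S II.3]{BCG}, there are independent analytic functions $t,z,q$ such that $\theta$ is a multiple of the contact form $\omega=\dd z-q\,\dd t$. The kernel of $\dd(t,z,q)$ is the sum of the left and right kernels of $f_{xy}$. Hence the fibers $Y_x$ and $X_y$ map onto curves in $\CC^3$ on which $\omega$ vanishes. After a contact change of coordinates, $t$ is a parameter on both curves. They are then the graphs $z=\varphi(x,t)$, $q=\varphi_t$ and $z=\psi(y,t)$, $q=\psi_t$. The equations
\begin{equation}\label{eq:tangent}
\varphi(x,t)=\psi(y,t),\qquad\varphi_t(x,t)=\psi_t(y,t)
\end{equation}
define the fiber product of two submersions to $\CC^3$. This manifold contains the germ of $V$ and has the same dimension, so it is that germ. It follows that each fiber of $(t,z,q)$ is locally a product $A\times B$, where $A\subset X$ and $B\subset Y$ have codimension two. The factors are pieces of fibers of the Gauss maps of $X_y$ and $Y_x$, so they are algebraic.

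Sending $(x,y)$ to the pair of Zariski closures of $A$ and $B$ defines a rational map $\pi$ from $V$ onto a threefold $M$ in a product of Chow varieties. A generic point $p\in M$ \emph{is} a pair of irreducible varieties $(A_p,B_p)$, and $\pi^{-1}(p)$ is dense in $A_p\times B_p$. The functions $t,z,q$ are local coordinates on $M$, and the kernel of $\theta$ descends to a rational contact structure.

Let $\cA\subset X\times M$ and $\cB\subset Y\times M$ be the loci of $(x,p)$ and $(y,p)$. Their fibers over $x$ and $y$ are curves $L_x$ and $L_y$ in $M$. The curve $L_x$ is irreducible, as it is the image of $Y_x$. Our variety $V$ is birational to the component of $\cA\times_M\cB$ that dominates $M$. Suppose that $(x,p)$ is generic in $\cA$ and $(y,p)$ is generic in $\cB$, where $x$ and $y$ need not be independent over $p$. Then this component is smooth at $(x,p,y)$, and it is given there by equations (\ref{eq:tangent}).

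The curve $L_x$ determines $Y_x$, which is swept out by the $B_p$ for $p\in L_x$. So the curves $L_x$ have $n$ moduli, and they cannot all satisfy a differential equation of order less than $n$. By induction on $l$, the jet map $(x,t)\mapsto(t,\varphi,\varphi_t,\ldots,\partial_t^l\varphi)$ is a submersion at generic points for all $l<n$. The same holds for $\psi$ and $l<s$. In particular, the \emph{slopes} $\varphi_{tt}$ and $\psi_{tt}$ are non-constant rational functions on $A_p$ and $B_p$. The Gauss image $\Gamma_x$ is parametrized by $t\mapsto[\varphi_x]$. It is not a line, because $\varphi_x,\varphi_{tx},\varphi_{ttx}$ are linearly independent. For the same reason, the curve $t\mapsto[\psi_y]$ is not a line.

\subsection{Quadrangles}\label{sec52}

\begin{proof}[Proof of Lemma~\ref{lem:quad} for $\rho=1$]
Fix a generic point $p\in M$ and take it as the origin of the coordinates $t,z,q$. The irreducible variety $S=A_p^2\times B_p^2$ lies in $\cQ$. Let $S^\circ$ be a dense open subset on which each of the four pairs is a smooth point of $V$, is described by (\ref{eq:tangent}), and has two distinct finite slopes. We may assume that $S^\circ$ contains $(x,x,y,y)$ for a generic point $(x,y)$ of $A_p\times B_p$. Recall that this point lies in $\cQ_1\cap\cQ_2$.

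Near a point of $S^\circ$, number the four curves $1,2,3,4$ in the cyclic order $x,y,x',y'$, and expand their functions as $\alpha_i+\beta_it+\kappa_it^2/2+\cdots$. The eight functions $\alpha_i,\beta_i$ vanish on $S$ and have independent differentials. Put $u_i=\beta_i-\beta_{i+1}$ and $c_i=\kappa_i-\kappa_{i+1}$, with indices modulo $4$. Eliminating $t$ from (\ref{eq:tangent}) gives the four local equations of $\cQ$:
$$\alpha_i-\alpha_{i+1}\,=\,\frac{u_i^2}{2c_i}+O(u_i^3),\qquad i=1,2,3,4.$$
Three of them define a manifold on which the $\dd\beta_i$ stay independent. There $\cQ$ is cut out by the sum of all four. Up to a factor, its leading term is the form $\sum u_i^2/c_i$ on the hyperplane $\sum u_i=0$. Since $\sum c_i=0$, the vector $c$ is isotropic for this form on $\CC^4$, and the hyperplane is $c^\perp$. So the leading term has rank two, and its discriminant is $c_1c_2c_3c_4$ up to squares. It is a product of two distinct linear forms, and these are exchanged along any loop in $S^\circ$ that changes the sign of $\sqrt{c_1c_2c_3c_4}$. Such a loop exists. Indeed, the slopes are non-constant functions on the four factors of $S$, so $c_1$ has a simple zero along a divisor on which $c_2c_3c_4$ is generically finite and non-zero.

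Suppose $\cQ_1\neq\cQ_2$. Since $\cQ$ has multiplicity two at $(x,x,y,y)$, its germ there is the union of two smooth branches $\cQ_1$ and $\cQ_2$. The nearby points of $S^\circ$ are singular on $\cQ$, so they lie on both branches. Hence $S\subset\cQ_1\cap\cQ_2$. It follows that $\cQ_1$ is smooth at every point of $S^\circ$, and its tangent space selects one of the two linear forms in a continuous way. This contradicts the existence of our loop.
\end{proof}

\subsection{Osculating curves}\label{sec53}

\begin{proof}[Proof of Proposition~\ref{prop:transp} for $\rho=1$]
Choose a generic point $p\in M$ and a generic direction in its contact plane. Let $x\in A_p$ and $b_1\in B_p$ be independent and generic among the points whose curves have this direction. Then $(x,p)$ and $(b_1,p)$ are generic in $\cA$ and $\cB$, we have $\dim(x,p,b_1)=n+m-2$, and $\varphi_{tt}=\psi_{tt}$. Since $n\geq4$ or $s\geq4$, one of the two third derivatives is still free, so $\varphi_{ttt}\neq\psi_{ttt}$. In particular, $L_x\cap L_{b_1}$ is finite. Let $b_2,\ldots,b_n$ be independent generic points of $Y_x$ over $(x,p,b_1)$.

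Consider the birational model of $V^n$ in which the first factor $V$ is replaced by $\cA\times_M\cB$. Given the data, its equations in the unknowns $(x,t)$ are (\ref{eq:tangent}) for the first data point and $f=0$ for the others. Their Jacobian is
\begin{equation}\label{eq:jac}
\pm\,(\varphi_{tt}-\psi_{tt})\cdot\det(\varphi_x,\xi_2,\ldots,\xi_n).
\end{equation}
At our point the determinant is non-zero, and the kernel of the Jacobian matrix is $\partial/\partial t$. The derivative of the first factor in this direction is non-zero. So the map to $Y^n$ has a simple fold. Thus $\dim(b)=nm-1$, the pair $(x,p)$ is algebraic over $k(b)$, and $(x,p,b)$ is a point of $Z$ with ramification index $2$. We shall show that it is the only ramified point above $b$.

Since $L_x\cap L_{b_1}$ is finite, $\dim(x,b_1)=n+m-2$. Hence $T=\ct{x}\cap\ct{b_1}$ has dimension two. Differentiating (\ref{eq:tangent}) and using $\varphi_{tt}=\psi_{tt}$, we see that $T$ is spanned by
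\begin{equation}\label{eq:T}
\varphi_x\,\dd x=\psi_y\,\dd b_1\qquad\text{and}\qquad\varphi_{tx}\,\dd x=\psi_{ty}\,\dd b_1.
\end{equation}
So $\PP(T)$ is the tangent line to $\Gamma_x$ at the generic point $[\varphi_x]$. Together with any $n-2$ of the generic covectors $\xi_2,\ldots,\xi_n$, the plane $T$ spans $T_x^*X$. Therefore $T$ contains a vector $\sum_{i\geq2}a_i\xi_i$ with all $a_i\neq0$. Lemma~\ref{lem:unique} applies, with $\theta_i=a_i\xi_i\,\dd x$ for $i\geq2$ and $\theta_1=-\sum_{i\geq2}\theta_i$. It shows that the local monodromy lies in $G'$, and that any ramified point $\zeta\in Z$ above $b$ maps to $x$.

We claim that the valuation of the divisor through $\zeta$ is trivial on the subfield $k(\cA)$. Let $[\xi']$ be the value at $\zeta$ of the Gauss map $[\varphi_x]$. On a dense subset of $Z$, the form $\varphi_x\,\dd x$ is pulled back from the cotangent space of the first factor $Y$. The map $Z\to Y$ is a submersion at $\zeta$, because $b_1$ is generic. By continuity, $\xi'\,\dd x\in\ct{b_1}$, that is, $\xi'\in T$. The valuation is trivial on $k(X)$, and $k(\cA)$ has transcendence degree one over $k(X)$. If the claim were false, $[\xi']$ would be algebraic over $k(x)$. Then all tangent lines of $\Gamma_x$ would pass through $[\xi']$. In characteristic zero this forces $\Gamma_x$ to be a line, which it is not. This proves the claim. Exchanging the roles of $X$ and $Y$, we find that the valuation is also trivial on $k(\cB)$.

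Hence $\zeta$ is a point $(x,p',b)$ of our model, with $(x,p')$ generic in $\cA$ and $(b_1,p')$ generic in $\cB$. The point $p'\in L_x\cap L_{b_1}$ is algebraic over $k(x,b_1)$, so the determinant in (\ref{eq:jac}) is again non-zero. As $\zeta$ is ramified, the slopes agree at $p'$. Then (\ref{eq:T}) holds at $p'$, so $\Gamma_x$ has the same tangent line at $p$ and at $p'$. A generic tangent line touches $\Gamma_x$ in only one point. Hence the covectors $\varphi_x$ at $p$ and $p'$ are proportional.

The pullback of the contact form $\omega$ to $\cA$ is $\varphi_x\,\dd x$. So the two pullbacks of $\omega$ to the locus of $(x,p,p')$ are proportional. The same then holds for the volume form $\omega\wedge\dd\omega$. This gives $\ct{p}=\ct{p'}$, so $p'$ is algebraic over $k(p)$. Now $x$ is generic in $A_p$ over $p$, and it lies in $A_{p'}$. Hence $A_p=A_{p'}$. Likewise $B_p=B_{p'}$. We conclude that $p=p'$, as desired.
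\end{proof}

\section{Application to Two-View Geometry}\label{sec6}

This section treats the relative pose problem for two cameras with unknown intrinsic parameters. A camera assigns to each image point $U\in\CC^2$ a viewing ray in $3$-space. We describe a ray by its Pl\"ucker coordinates $(v,w)$, where $v$ is its direction and $w=P\times v$ for any point $P$ on it.

A \emph{rational camera model} consists of an irreducible variety $\Lambda$ of intrinsic parameters and two families of rays $(v_i,w_i)$, $i=1,2$, that are rational functions of $(\lambda,U_i)\in\Lambda\times\CC^2$. We require that each direction map $v_i:\CC^2\dashrightarrow\PP^2$ is dominant for generic $\lambda$. The two cameras may share any of their parameters. The definition includes pinhole cameras with partly known calibration, polynomial and rational undistortion maps, non-central cameras, and rolling shutters whose motion is a rational function of the image row.

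Let $(R,t)\in{\rm SO}(3)\times\CC^3$ be the unknown relative pose. The rays of a point pair $y=(U_1,U_2)$ in $Y=\CC^4$ meet if and only if
\begin{equation}\label{eq:epi}
t\cdot\nu\,+\,v_2\cdot Rw_1\,+\,w_2\cdot Rv_1\,=\,0,\qquad\text{where }\,\nu=Rv_1\times v_2.
\end{equation}
For fixed generic $(\lambda,R)$, the equations (\ref{eq:epi}) form a linear system on $Y$ with parameter $t$. The map $\nu:Y\dashrightarrow\PP^2$ is dominant. By Bertini's theorem, the general member is irreducible once the fixed components are removed. Sending $(\lambda,R,t)$ to this irreducible polynomial defines a rational map to a projective space. The \emph{epipolar variety} is the closure of its image. We take $X$ to be a dense open subset, and $V$ to be the zero set of the universal polynomial. Then (\ref{eq:ident}) holds. Passing from $(\lambda,R,t)$ to $x\in X$ discards precisely what no number of point pairs can determine, such as the scale of $t$, the twisted pair, or the sign of a focal length.

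\begin{theorem}\label{thm:vision}
Fix any rational camera model, and let $n$ and $\delta$ be the dimension and the degree of its epipolar variety. The minimal problem with $n$ generic point pairs has exactly $\delta$ solutions. Its Galois group is $S_\delta$, even over the field $F'$.
\end{theorem}

\begin{proof}
A non-zero polynomial does not vanish at a generic point. So the hyperplane of a generic $y$ cuts down the dimension of any given subvariety, and $n$ such hyperplanes miss the boundary of $X$. They meet $X$ transversally by Lemma~\ref{lem:finite}. Hence there are $\delta$ solutions. By Theorem~\ref{thm:main} and Corollary~\ref{cor:sym}, it remains to show that $\rho\geq2$ and that $X_y\cap X_{y'}$ is irreducible.

Fix generic $(\lambda,R)$. The closure in $\PP^3$ of the union of the rays of one camera is irreducible, and it properly contains the plane at infinity. So these rays sweep out a dense subset of $\CC^3$. Choose $y=(U_1,U_2)$ generic, choose a generic point $P_i$ on the ray of $U_i$, and put $t=P_2-RP_1$. Then $(t,P_2)$ is generic over $(\lambda,R)$, the point $y$ is generic in $Y_x$, and the two rays meet at $P=P_2$. The left side of (\ref{eq:epi}) is the inner product of $\nu$ with any vector that joins the second ray to the first. If we move the first camera with the velocity field $P\mapsto\tau+\sigma\times P$, then it changes at the rate $\tau\cdot\nu+\sigma\cdot(P\times\nu)$. Thus the Gauss map, followed by a linear map, sends $y$ to $(\nu:P\times\nu)$. This is the Pl\"ucker vector of a line through $P$. These lines cover a dense subset of $\CC^3$, so they form a family of dimension at least two. Hence $\rho\geq2$.

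Now let $\lambda,R,y,y'$ be independent and generic. The equations (\ref{eq:epi}) for $y$ and $y'$ are two independent linear equations in $t$. Let $t$ be a generic point on the line they define. Then $\dim(t,y,y'|\lambda,R)=9$. Since $t$ has three coordinates, and each of $y,y'$ satisfies a non-trivial equation over $(\lambda,R,t)$, the point $t$ is generic and $y,y'$ are independent generic points of $Y_x$. So $(x,y,y')$ is generic in $V^2$. By construction, $k(y,y')$ is algebraically closed in $k(\lambda,R,t,y,y')$, and hence in $k(x,y,y')$. The component of $X_y\cap X_{y'}$ through $x$ is therefore defined over $k(y,y')$. By Lemma~\ref{lem:finite}, it is the only component.
\end{proof}

\begin{example}[Distortion varieties]\rm
Take $w_i=0$ and $v_i=C_i^{-1}\bigl(U_i,\,g_i(\|U_i\|^2)\bigr)^{\!\top}$. Here $C_i$ is a calibration matrix, and $g_i$ is a polynomial of any degree, with constant term $1$ and unknown other coefficients. The polynomials $g_1,g_2$ may be equal or independent. The maps $v_i$ are morphisms to $\PP^2$ with finite fibers, so (\ref{eq:epi}) has no fixed component. It is the epipolar constraint of \cite{KKPS} for the fundamental matrix $C_2^{-\top}[t]_\times R\,C_1^{-1}$. Its coefficients, as a polynomial in $(U_1,U_2)$, span the same linear space as the coordinates of the distortion variety. So the two varieties are linearly isomorphic.

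Hence every distortion problem in \cite[Tables 1--3]{KKPS} has the full symmetric group, and so do its analogues of every higher order. For instance, the problems $\lambda$+F+$\lambda$, $\lambda$+E+$\lambda$, $\lambda$f+E+f$\lambda$ and f+E+$\lambda$ have the groups $S_{16}$, $S_{52}$, $S_{68}$ and $S_{23}$. Essential matrices with four distortion parameters give $S_{354}$. By Corollary~\ref{cor:width}, none of these degrees can be lowered by reformulating the problem or by preprocessing proper subsets of the point pairs. \hfill$\diamondsuit$
\end{example}

The same argument applies in three views when each measurement is a single constraint.

\begin{example}\rm
Consider calibrated cameras $(I\,|\,0)$, $(R_2\,|\,t_2)$ and $(R_3\,|\,t_3)$. A point $a$ in the first image and lines $l_2,l_3$ in the other two correspond if
$$(l_2\cdot R_2a)(l_3\cdot t_3)\,=\,(l_2\cdot t_2)(l_3\cdot R_3a).$$
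These trilinear forms make up the calibrated trifocal variety, which has dimension $11$. For fixed rotations, they form a linear system in $(t_2,t_3)$ with no fixed component, and it maps $Y=(\PP^2)^3$ dominantly to $\PP^5$. So $Y_x$ is irreducible and $\rho\geq4$. The first and last paragraphs in the proof of Theorem~\ref{thm:vision} carry over. The minimal problem with eleven point-line-line correspondences therefore has the full symmetric group on $\delta$ solutions, where $\delta$ is the degree of this variety. Kileel \cite{Kil} found numerically that $\delta=4912$. \hfill$\diamondsuit$
\end{example}

\end{document}
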